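\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\fa{\mathfrak{a}}
\def\fd{\mathfrak{d}}
\def\gl{\mathfrak{gl}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Bernstein-Sato polynomials of invariants of generic elements]{Bernstein-Sato polynomials of invariants evaluated at generic elements}
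\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a $k\times r$ matrix of regular functions on a smooth variety, with nonzero ideal of $k\times k$ minors $\fa$. Let $P$ be a relative invariant of weight $d$ of a polynomial representation of $\GL_k$, and let $F$ be obtained by evaluating $P$ at a generic tensor built from the columns of $A$. We show that $b_F(s)=b_P(s)b_{\fa^d}(s)$, except possibly for the multiplicities of the roots $-j/d$ with $d<j<k$, and that each of these exceptions does occur. The case $k=d=1$, $P(z)=z$ is Musta\c{t}\u{a}'s description of the Bernstein-Sato polynomial of an ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, irreducible, complex algebraic variety. The \emph{Bernstein-Sato polynomial} $b_f(s)$ of a nonzero $f\in\cO_X(X)$ is the monic generator of the ideal of those $b(s)\in\C[s]$ for which
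$$b(s)f^s\in\cD_X[s]\, f^{s+1}.$$
Its roots are negative rational numbers \cite{Kashiwara}. Budur, Musta\c{t}\u{a}, and Saito \cite{BMS} attached a similar polynomial $b_{\fa}(s)$ to every nonzero ideal $\fa$. Musta\c{t}\u{a} \cite[Theorem~1.1]{Mustata} then proved that if $\fa$ is generated by nonzero functions $f_1,\ldots,f_r$, and if $g=\sum_if_iy_i$ is the generic element of $\fa$, viewed as a function on $X\times\A^r$, then
\begin{equation}\label{eq_Mustata}
b_g(s)=(s+1)\,b_{\fa}(s).
\end{equation}
This was extended to $V$-filtrations and to $b$-functions of other sections by Chen, Dirks, Musta\c{t}\u{a}, and Olano \cite{CDMO}, related to microlocalization by Dirks \cite{Dirks}, and carried over to singular ambient varieties by Dirks and Perlman \cite[Theorem~F]{DP}. All these results concern the same function $g$.

In this paper we read (\ref{eq_Mustata}) as a product formula: $g$ is the value of the polynomial $P(z)=z$ at the generic element of $\fa$, and $s+1=b_P(s)$. We replace $z$ by an arbitrary invariant, and the ideal by a submodule of $\cO_X^{\oplus k}$.

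Let $\rho$ be a \emph{polynomial functor} on complex vector spaces, that is, a finite direct sum of Schur functors. Examples are $V\mapsto V^{\oplus m}$, $\Sym^mV$, $\wedge^mV$, and constant functors. A \emph{relative invariant of weight $d$} on $\rho(\C^k)$ is a nonzero polynomial function $P$ such that
$$P\big(\rho(\gamma)z\big)=\det(\gamma)^dP(z)\quad\text{for all $k\times k$ matrices $\gamma$}.$$
No assumption is made on the singularities of $P$ or on the orbits of $\GL_k$.

\begin{thm}\label{thm_main}
Let $A$ be a $k\times r$ matrix of regular functions on $X$ whose ideal $\fa$ of $k\times k$ minors is nonzero, and let $P$ be a relative invariant of weight $d\geq 1$ on $\rho(\C^k)$. If $F$ is the function on $X\times\rho(\C^r)$ given by $F(x,y)=P\big(\rho(A(x))y\big)$, then
$$b_F(s)=b_P(s)\,b_{\fa^d}(s)\prod_{d<j<k}\Big(s+\frac{j}{d}\Big)^{c_j}$$
for some integers $c_j$ with $|c_j|\leq k-j$. In particular, if $k\leq d+1$, then
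$$b_F(s)=b_P(s)\,b_{\fa^d}(s).$$
\end{thm}

One might expect the last formula to hold for all $k$ and $d$, since its analogue for Igusa zeta functions does (see Remark~\ref{rmk_Igusa}). This is false, and the list of exceptional roots in the theorem is optimal for every $k$ and $d$.

\begin{thm}\label{thm_sharp}
Given integers $1\leq d<j<k$, there is a matrix $A$ of polynomials, with $k$ rows, for which $c_j>0$ when $P$ is the $d$-th power of the determinant of $k\times k$ matrices.
\end{thm}

We single out three consequences of Theorem~\ref{thm_main}. The first is the case $k=1$, in which there are no exceptional roots.

\begin{cor}\label{cor_homog}
Let $\fa=(f_1,\ldots,f_r)$ be a nonzero ideal, and let $P\in\C[z_1,\ldots,z_m]$ be nonzero and weighted homogeneous of degree $d\geq1$ for some weights $a_1,\ldots,a_m\in\Z_{\geq0}$. If $g_i=\sum_{|\alpha|=a_i}f^{\alpha}y_{i,\alpha}$ are generic elements of the ideals $\fa^{a_i}$, in independent variables, then
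$$b_{P(g_1,\ldots,g_m)}(s)=b_P(s)\,b_{\fa^d}(s).$$
\end{cor}

The second is the version of (\ref{eq_Mustata}) for the determinant of $k$ generic elements of a module.

\begin{cor}\label{cor_det}
If $A$ and $\fa$ are as in Theorem~\ref{thm_main} and $y$ is an $r\times k$ matrix of variables, then
$$b_{\det(Ay)}(s)=(s+1)\cdots(s+k)\,b_{\fa}(s)\prod_{j=2}^{k-1}(s+j)^{c_j},\quad\text{with}\quad 0\leq c_j\leq k-j.$$
\end{cor}

The third concerns the minimal exponent $\widetilde{\alpha}_f$, the smallest root of $b_f(-s)/(1-s)$, taken to be $\infty$ if there is none.

\begin{cor}\label{cor_exp}
In the setting of Theorem~\ref{thm_main}, if $k\leq d+1$, then $\widetilde{\alpha}_F=\min\{\widetilde{\alpha}_P,\lct(\fa)/d\}$.
\end{cor}

Two other kinds of product formulas are close to ours. For functions in disjoint sets of variables, Shi and Zuo \cite{SZ} and Lee \cite{Lee} showed that $b_{fh}=b_fb_h$, and Xu and Zuo \cite{XZ} proved the same for ideals. This covers the case $r=k$ of Theorem~\ref{thm_main}, in which $F=\det(A)^dP$. Next, Sato and Sugiyama \cite{SS} and L\H{o}rincz \cite{Lorincz} decomposed $b$-functions of semi-invariants under multiplicity one hypotheses. Their typical factor is $b_{\fa^d}(s)$ for a matrix $A$ of independent variables, computed in \cite{LRWW} and \cite{Lorincz}. In our setting the entries of $A$ are arbitrary and no group acts on $X$.

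The proof of Theorem~\ref{thm_main} uses the Fourier transform in the variables $y$, which also underlies \cite{CDMO} and \cite{Dirks}. In Section~2 we restrict the functional equation of $F$ to an open subset of the dual space and bound what is lost in doing so. In Section~3 we show that over this subset the variables separate, and we deduce the theorem and its corollaries. Formula (\ref{eq_Mustata}) is used there, so we do not obtain a new proof of it. Theorem~\ref{thm_sharp} is proved in Section~4.

\section{A microlocal version of the Bernstein-Sato polynomial}

We keep the notation of Theorem~\ref{thm_main} and put $W=\rho(\C^k)$ and $Y=\rho(\C^r)$. Until the proof of that theorem, we assume that $X$ is affine. For a smooth affine variety $S$, we write $\cO(S)$ and $\cD(S)$ for the rings of regular functions and of differential operators. We use \cite{HTT} for the general theory of $\cD$-modules. Note that $P$ is itself a function of the same type as $F$, with $X$ a point and $A$ the identity matrix. Hence everything in this section applies to $P$ as well.

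We first write down a local form of $F$. For $I\subseteq\{1,\ldots,r\}$ with $k$ elements, let $A_I$ be the corresponding square submatrix of $A$, and put $\Delta_I=\Delta_I(A)=\det A_I$ and $e_I=\Delta_I^d$. After a general change of basis in $\C^r$, we may assume that all $\Delta_I$ are nonzero.

Fix $I$. For $w$ in the space $M$ of $k\times(r-k)$ matrices, let $B(w)$ be the $k\times r$ matrix having the identity in the columns $I$ and $w$ in the others. The inclusion $\C^k\simeq\C^I\subseteq\C^r$ gives a decomposition $Y=W\oplus Y'$, with $Y'=\ker\rho(B(0))$. We have
$$\rho\big(B(w)\big)(z,y')=z+L(w)y',$$
where the linear map $L(w)\colon Y'\to W$ depends polynomially on $w$. On $X_I=\{\Delta_I\neq0\}$ we can write $A=A_I\cdot B(w_I)$ for a morphism $w_I\colon X_I\to M$, and then
\begin{equation}\label{eq_local}
F=e_I\cdot P\big(z+L(w_I)y'\big).
\end{equation}
The maximal minors of $B(w_I)$ are the quotients $\Delta_J/\Delta_I$, and up to sign they include the entries of $w_I$. Therefore
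\begin{equation}\label{eq_ring}
\cO(X)[w_I]=\cO(X)[\fa/\Delta_I]=\cO(X)[\fa^d/e_I].
\end{equation}

Consider now the modules
$$\cM_F=\cO(X\times Y)[s,1/F]F^s\quad\text{and}\quad\cN_F=\cD(X\times Y)[s]F^{s+1}\subseteq\cM_F.$$
They are torsion-free over $\C[s]$. We view every $\cD(X\times Y)$-module also as a quasi-coherent $\cD$-module on $X\times Y^*$, by the Fourier transform $\eta_i=\partial_{y_i}$, $\partial_{\eta_i}=-y_i$. This operation preserves holonomicity. For an open subset $\Omega\subseteq Y^*$, let $b_{F,\Omega}(s)$ be the monic generator of the ideal of those $b(s)$ for which the class of $b(s)F^s$ in $\cM_F/\cN_F$ vanishes on $X\times\Omega$. It divides $b_F(s)$.

Let $\Sigma_m\subseteq Y^*$ be the set of linear forms $\zeta\circ\rho(B)$, with $B\colon\C^r\to\C^m$ linear and $\zeta\in\rho(\C^m)^*$. For $m\leq r$, this is the union of the fibers of a subbundle of the trivial bundle $Y^*$ on a Grassmannian, hence it is closed. Let $\fd\subseteq\C[Y^*]=\C[\partial_y]$ be the radical ideal of $\Sigma_{k-1}$, and put
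$$\Omega_Y=Y^*\smallsetminus\Sigma_{k-1}\quad\text{and}\quad\mu_F(s)=b_{F,\Omega_Y}(s).$$
Thus $\mu_F$ divides $b$ if and only if $b(s)\fd^nF^s\subseteq\cN_F$ for $n\gg0$. This is in the spirit of the microlocal $b$-functions of \cite{SKKO}. In the same way we get $\Omega_W\subseteq W^*$ and $\mu_P(s)$. The goal of this section is the following comparison.

\begin{prop}\label{prop_compare}
The polynomial $b_F(s)/\mu_F(s)$ divides $\prod_{d<j<k}(s+j/d)^{k-j}$.
\end{prop}

We need two lemmas. The first is a substitute for the Capelli identity, valid for every $\rho$. Put
$$q_N(\sigma)=\prod_{l=0}^{N-1}\prod_{i=0}^{k-1}(\sigma+i-l).$$

\begin{lem}\label{lem_Capelli}
For every $n\geq1$, there are $N\geq 1$ and an operator $C\in\C[Y]\cdot\fd^n$ such that $CF^s=q_N(ds)F^s$.
\end{lem}

\begin{proof}
The covariant functor $V\mapsto\C[\rho(V^*)]$ is a direct sum of Schur functors $S_{\nu}$. In this way $\C[Y]$ is a sum of polynomial representations $S_{\nu}\C^r$ of $\GL_r$, and pull-back by a map $\rho(B)$ preserves the type $\nu$. By the Harish-Chandra isomorphism, the center of $U(\gl_r)$ contains an element $C$ that acts on every $S_{\nu}\C^r$ by
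$$\prod_{l=0}^{N-1}\prod_{i=1}^r(\nu_i-i+k-l).$$
We view $C$ as a differential operator on $Y$. It preserves degrees, and it kills all components with $\nu_k<N$.

For $m\in\Z_{\geq0}$, the polynomial $P^m$ has type $(dm,\ldots,dm)$, with $k$ parts. The same then holds for $F(x,-)^m$, for every $x\in X$. On this type, the factors with $i\leq k$ give $q_N(dm)$, and the others give a nonzero constant independent of $m$. After rescaling $C$, we get $CF^s=q_N(ds)F^s$.

Let $a=n\dim Y$, and choose $N$ so that the polynomials of degree $\leq a$ on $Y$ involve only types $\nu$ with $|\nu|<N$. If $\eta\in\Sigma_{k-1}$, then the powers $\eta^m\in\C[Y]$ are pulled back from $\rho(\C^{k-1})$, so they involve only types with $\nu_k=0$. By the Littlewood-Richardson rule, if $\deg\phi\leq a$, then $\phi\eta^m$ involves only types with $\nu_k<N$. Hence $C(\phi\exp(\eta))=0$.

Write $C=\sum_{\alpha}y^{\alpha}p_{\alpha}(\partial_y)$, so that $C\exp(\eta)=\sum_{\alpha}y^{\alpha}p_{\alpha}(\eta)\exp(\eta)$ for all $\eta\in Y^*$. Differentiating with respect to $\eta$, we see that every $p_{\alpha}$ vanishes to order $>a$ at every point of $\Sigma_{k-1}$. By \cite[Theorem~A]{ELS}, a function on a smooth variety that vanishes to order $\geq nc$ along a reduced subscheme, all of whose components have codimension $\leq c$, lies in the $n$-th power of the ideal of that subscheme. Thus $p_{\alpha}\in\fd^n$.
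\end{proof}

\begin{lem}\label{lem_shriek}
Let $\iota\colon U=\{F\neq0\}\hookrightarrow X\times Y$ be the inclusion and let $\lambda\in\C$. No nonzero element of $\cJ=\iota_!(\cO_UF^{\lambda})$ is killed by a power of $\fd$.
\end{lem}

\begin{proof}
We show that the local cohomology complex of the Fourier transform of $\cJ$ along $X\times\Sigma_{k-1}$ is zero. This complex is holonomic, so it is enough to show that its derived fibers at closed points vanish. For this, it suffices to prove that for each $\eta\in\Sigma_{k-1}$, the Koszul complex of the operators $\partial_{y_i}-\eta_i$ on $\cJ$ is exact. In other words, we need
$$p_+\big(\cJ\exp(-\eta)\big)=0,\quad\text{where $p\colon X\times Y\to X$ is the projection.}$$

Let $X'\to X$ be a log resolution of $\fa$ that is an isomorphism outside $V(\fa)$. If $x\in V(\fa)$, then $A(x)=\gamma A(x)$ for a singular matrix $\gamma$, hence $F(x,-)=0$. It follows that the proper map $X'\times Y\to X\times Y$ is an isomorphism over $U$. Thus $\cJ$ is the direct image of the analogous module $\cJ'$ on $X'\times Y$. By the projection formula, it is enough to prove the vanishing for $\cJ'$, and this can be done locally on $X'$.

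We may therefore assume that some $\Delta_I$ generates $\fa\cO_{X'}$, so that $w_I$ is regular. We take $z+L(w_I)y'$ as the new coordinate $z$. By (\ref{eq_local}), we then have
$$F=e_IP(z)\quad\text{and}\quad\eta=\zeta(z)+\psi(x,y'),$$
where $\psi$ is a regular function and $\zeta=\eta|_W$. Since $\eta\in\Sigma_{k-1}$, the form $\zeta$ factors through $\rho(B)$ for some $B\colon\C^k\to\C^{k-1}$. Let $\gamma_t\in\GL_k$ act by $t$ on a line in $\ker B$ and trivially on a complement. We get $W=W_0\oplus W_+$, where $\rho(\gamma_t)$ acts trivially on $W_0$ and with positive weights on $W_+$. The form $\zeta$ is invariant, so it vanishes on $W_+$. The polynomial $P$ has weight $d>0$, so it vanishes on $W_0$.

Let $p'$ be the projection that forgets the factor $W_+$. The function $\eta$ factors through $p'$, so by the projection formula we only need $p'_+\cJ'=0$. Now $\cJ'$ is regular holonomic, and its de Rham complex $K$ is the extension by zero of a shifted local system on $\{F\neq0\}$. This open set is preserved by the contracting action of $\R_{>0}$ on $W_+$, and it does not meet the zero section of $p'$. For a conic complex, ${\mathbf R}p'_*K$ is the restriction of $K$ to the zero section \cite[Proposition~3.7.5]{KS}; this applies here because our action is topologically conjugate to the scaling action. Hence ${\mathbf R}p'_*K=0$, and we conclude by the Riemann-Hilbert correspondence.
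\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_compare}]
By Lemma~\ref{lem_Capelli}, the quotient $b_F/\mu_F$ divides $q_N(ds)$ for some $N$. The roots of $q_N(ds)$ are of the form $-j/d$, with $j<k$ an integer, and such a root has multiplicity at most $k-j$. It remains to show that no $\lambda\geq-1$ is a root of $b_F/\mu_F$.

Put $\pi=s-\lambda$. Since the roots of $b_F$ are negative, $b_F(\lambda+n)\neq0$ for all $n\geq1$. Hence the modules $\cD(X\times Y)[s]F^{s+n}$, for $n\geq 1$, have the same localization at the prime $(\pi)$ of $\C[s]$. For $n\gg0$, the quotient of such a module by $\pi$ is isomorphic to $\iota_!(\cO_UF^{\lambda})$, see \cite{BG}. Thus $\cN_F/\pi\cN_F\simeq\cJ$.

The element $b_F(s)F^s$ of $\cN_F$ has nonzero class in $\cJ$, by the minimality of $b_F$. If $\pi\mu_F$ divided $b_F$, this class would be killed by a power of $\fd$, contradicting Lemma~\ref{lem_shriek}.
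\end{proof}

\section{The product formula}

We begin with a remark on graph embeddings. Let $S$ be a smooth affine variety, $S^{\circ}\subseteq S$ a principal open subset, and $\cK$ a $\cD(S^{\circ})[s]$-module. For $\theta=(\theta_1,\ldots,\theta_m)\in\cO(S^{\circ})^m$, the direct image of $\cK$ by the graph of $\theta$ is $\cK_{\theta}=\bigoplus_{\alpha}\partial_t^{\alpha}\cdot\cK\delta_{\theta}$. Here $t_i$ and a vector field $D$ on $S$ act by
\begin{equation}\label{eq_graph}
t_i\cdot u\delta_{\theta}=(\theta_iu)\delta_{\theta}\quad\text{and}\quad D\cdot u\delta_{\theta}=(Du)\delta_{\theta}-\sum_i\partial_{t_i}\cdot\big(D(\theta_i)u\big)\delta_{\theta}.
\end{equation}

\begin{lem}\label{lem_graph}
Given $u,u'\in\cK$, the condition $u\delta_{\theta}\in\cD(S\times\A^m)[s]\cdot u'\delta_{\theta}$ depends on $\theta$ only through the subring $\cO(S)[\theta]$ of $\cO(S^{\circ})$.
\end{lem}

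\begin{proof}
It is enough to see that the condition is unchanged when we append to $\theta$ a function $\phi(\theta)$, with $\phi\in\cO(S)[t]$. Take $t'=t_{m+1}-\phi(t)$ as the last coordinate on $S\times\A^{m+1}$. The new module becomes $\cK_{\theta}\otimes_{\C}\C[\partial_{t'}]\delta$, with $t'\delta=0$, and the two elements become $u\delta_{\theta}\otimes\delta$ and $u'\delta_{\theta}\otimes\delta$. The second one generates $\big(\cD(S\times\A^m)[s]u'\delta_{\theta}\big)\otimes\C[\partial_{t'}]\delta$, and the assertion follows.
\end{proof}

For each $I$, let $\cE_I=\big(\cO(X_I)[s]e_I^s\big)_{w_I}$, and let $\beta_I(s)$ be the monic polynomial of minimal degree such that
$$\beta_I(s)\,e_I^s\delta_{w_I}\in\cD(X\times M)[s]\cdot e_I^{s+1}\delta_{w_I}.$$
It exists because $\delta_{w_I}$ is a section of a holonomic module on $X_I\times M$. Using the decomposition $Y=W\oplus Y'$ attached to $I$, we put
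$$\Omega_I=\Omega_W\times Y'^*\subseteq\Omega_Y.$$
The next lemma is the reason for working over this open set.

\begin{lem}\label{lem_recover}
If $\Omega\subseteq\Omega_W$ is an affine open subset, then the components of the map $(\zeta,w)\mapsto\zeta\circ L(w)\in Y'^*$ generate $\cO(\Omega\times M)$ as an $\cO(\Omega)$-algebra.
\end{lem}

\begin{proof}
Scaling the coordinates of $\C^r$ outside $I$ gives a grading $Y'=\bigoplus_{n\geq1}Y'_n$ such that $L(w)|_{Y'_n}$ is homogeneous of degree $n$ in $w$. We claim that for $\zeta\in\Omega_W$, the linear map $w\mapsto\zeta\circ L(w)|_{Y'_1}$ is injective. This suffices: these maps then form a split injection of vector bundles on $\Omega$, so the entries of $w$ are $\cO(\Omega)$-linear combinations of the given components.

Suppose that $w\neq0$ is in the kernel. Then the derivative of $\zeta\circ\rho(B(tw))$ at $t=0$ vanishes. Ordering the columns so that those in $I$ come first, we have $B(tw)=B(0)\left(\begin{smallmatrix}1&tw\\0&1\end{smallmatrix}\right)$. The form $\zeta\circ\rho(B(0))$ is thus killed by the generator of a one-parameter group, hence fixed by that group:
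$$\zeta\circ\rho\big(B(w)\big)=\zeta\circ\rho\big(B(0)\big).$$
Composing with $\rho\left(\begin{smallmatrix}1\\c\end{smallmatrix}\right)$, we get $\zeta\circ\rho(1+wc)=\zeta$ for every $(r-k)\times k$ matrix $c$. Since $w\neq0$, we can choose $c$ so that $1+wc$ is singular. This contradicts $\zeta\in\Omega_W$.
\end{proof}

\begin{prop}\label{prop_chart}
For every $I$, we have $b_{F,\Omega_I}(s)=\mu_P(s)\beta_I(s)$.
\end{prop}

\begin{proof}
We first separate the variables. Write $e=e_I$ and $w=w_I$, and let $(\zeta,\eta')$ be the coordinates on $Y^*$ dual to $(z,y')$. We view
$$\cK=\cO(X_I)[s]e^s\otimes_{\C[s]}\cM_P$$
as a module on $X_I\times W^*$. Let $\theta_i\in\cO(X_I\times W^*)$ be the components of $\zeta\circ L(w)$. For $u\in\cK$, let $\widetilde{u}$ be obtained by substituting $z+L(w)y'$ for $z$. This substitution is an automorphism of $X_I\times Y$, so (\ref{eq_local}) gives
$$\cM_F[1/e]=\bigoplus_{\alpha}y'^{\alpha}\widetilde{\cK}.$$
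The map $u\mapsto\widetilde{u}$ is linear over $\cO(X_I)[s]$ and commutes with the operators $\zeta_a=\partial_{z_a}$. Moreover, if $D$ is a vector field on $X$ or one of the operators $\partial_{\zeta_a}=-z_a$, then the chain rule gives
$$\eta'_i\widetilde{u}=\widetilde{\theta_iu}\quad\text{and}\quad D\widetilde{u}=\widetilde{Du}+\sum_iy'_i\cdot\widetilde{D(\theta_i)u}.$$
As $y'_i=-\partial_{\eta'_i}$, these are the formulas (\ref{eq_graph}). Hence $\cM_F[1/e]\simeq\cK_{\theta}$ as modules on $X\times W^*\times Y'^*$, with $F^s$ corresponding to $(e^s\otimes P^s)\delta_{\theta}$, and similarly for $F^{s+1}$.

Let $\Omega\subseteq\Omega_W$ be an affine open subset and let $S=X\times\Omega$. By Lemma~\ref{lem_recover}, we have $\cO(S)[\theta]=\cO(S)[w]$, so Lemma~\ref{lem_graph} allows us to replace $\theta$ by $w$. We conclude that $b_{F,\Omega\times Y'^*}$ generates the ideal of those $b(s)$ such that
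\begin{equation}\label{eq_tensor}
b(s)\cdot e^s\delta_w\otimes P^s\in N_1\otimes_{\C[s]}N_2,
\end{equation}
where
$$N_1=\cD(X\times M)[s]e^{s+1}\delta_w\subseteq\cE_I\quad\text{and}\quad N_2=\cD(\Omega)[s]P^{s+1}\subseteq\Gamma(\Omega,\cM_P).$$
All these modules are flat over $\C[s]$, so $N_1\otimes N_2$ is a submodule of $\cE_I\otimes\Gamma(\Omega,\cM_P)$.

We now compare multiplicities, by a tensor product argument of the kind used in \cite{SZ}. Fix $\lambda\in\C$, put $\pi=s-\lambda$, and localize all modules at the prime $(\pi)$. Let $m_1$ and $m_2=m_2(\Omega)$ be the multiplicities of $\lambda$ as a root of $\beta_I$ and of $b_{P,\Omega}$, respectively. Then
$$v_1=\pi^{m_1}e^s\delta_w\in N_1\quad\text{and}\quad v_2=\pi^{m_2}P^s\in N_2.$$
We have $v_1\notin\pi N_1$: this follows from minimality if $m_1>0$, and from $e^s\delta_w\notin\pi\cE_I$ otherwise. If also $v_2\notin\pi N_2$, then $v_1\otimes v_2$ is nonzero in $(N_1/\pi N_1)\otimes_{\C}(N_2/\pi N_2)$. By (\ref{eq_tensor}), the multiplicity of $\lambda$ in $b_{F,\Omega\times Y'^*}$ is therefore at most $m_1+m_2$, with equality if $v_2\notin\pi N_2$.

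The polynomials $b_{F,\Omega_I}$ and $\mu_P$ are the least common multiples, over all $\Omega$, of $b_{F,\Omega\times Y'^*}$ and $b_{P,\Omega}$. It thus remains to find one $\Omega$ for which $m_2(\Omega)$ is maximal and $v_2\notin\pi N_2$. If the maximum is positive, any $\Omega$ that attains it will do.

Suppose that the maximum is $0$ and that $P^s\in\pi N_2$ for all $\Omega$. Then $N_2=\pi N_2$, so $N_2$ is a vector space over $\C(s)$. By the functional equation of $P$, we get $P^{s-n}\in\pi N_2$ for all $n\geq0$ and all $\Omega$. Thus $P^{\lambda-n}\in\cM_P/\pi\cM_P$ vanishes on $\Omega_W$. Lemma~\ref{lem_Capelli}, applied to $P$, then gives $q_N\big(d(\lambda-n)\big)=0$ for some $N$. This is impossible for $n\gg0$, since the roots of every $q_N$ are integers $>-k$.
\end{proof}

For the polynomials $\mu$, the product formula holds with no exceptions.

\begin{prop}\label{prop_product}
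We have $b_{\fa^d}(s)=\lcm_I\beta_I(s)$ and $\mu_F(s)=\mu_P(s)\,b_{\fa^d}(s)$.
\end{prop}

\begin{proof}
Let $f_1,\ldots,f_m$ be the products of $d$ maximal minors of $A$, and let $g=\sum_if_iy_i$. This is a function of the type we have been studying, for the matrix $(f_1,\ldots,f_m)$ with one row and the invariant $z$ of weight $1$. Proposition~\ref{prop_compare} gives $\mu_g=b_g$ and $\mu_z=b_z=s+1$.

Let $\eta_I$ be the dual coordinate corresponding to the generator $e_I$. By Proposition~\ref{prop_chart} applied to $g$, together with Lemma~\ref{lem_graph} and (\ref{eq_ring}), we have
$$b_{g,\{\eta_I\neq0\}}(s)=(s+1)\beta_I(s).$$
If $f_i=\Delta_{I_1}\cdots\Delta_{I_d}$, then $f_i^d=e_{I_1}\cdots e_{I_d}$, so $\eta_i^d-\eta_{I_1}\cdots\eta_{I_d}$ kills $g^s$. Hence the sets $\{\eta_I\neq0\}$ cover the part of the support of $g^s$ where $\eta\neq0$. We get $b_g=(s+1)\lcm_I\beta_I$, and the first assertion follows from (\ref{eq_Mustata}).

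By the chain rule, a constant coefficient operator $\phi\in\C[Y^*]$ acts on $F(x,-)^s$ as the operator $\zeta\mapsto\phi\big(\zeta\circ\rho(A(x))\big)$ acts on $P^s$. Thus $F^s$ is supported on $X\times\Sigma_k$. If $\eta=\zeta\circ\rho(B)$ lies in $\Sigma_k\smallsetminus\Sigma_{k-1}$, then $\zeta\in\Omega_W$ and $B$ has rank $k$. Choosing $I$ such that $B_I$ is invertible, we get $\eta\in\Omega_I$. Therefore $\mu_F=\lcm_Ib_{F,\Omega_I}$, and the second assertion follows from the first and Proposition~\ref{prop_chart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $q(s)=\prod_{d<j<k}(s+j/d)^{k-j}$. If $X$ is affine, Propositions~\ref{prop_compare} and \ref{prop_product} give
\begin{equation}\label{eq_sandwich}
\mu_P\,b_{\fa^d}\ \big|\ b_F\ \big|\ q\,\mu_P\,b_{\fa^d}.
\end{equation}
The same holds for any $X$, by taking least common multiples over an affine open cover. Since $b_P/\mu_P$ also divides $q$, by Proposition~\ref{prop_compare}, the theorem follows.
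\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_homog}]
Apply the theorem with $A=(f_1,\ldots,f_r)$ and $\rho=\bigoplus_i\Sym^{a_i}$.
\end{proof}

For the next proof, and for Section~4, we recall two classical facts about the space of $r\times k$ matrices $y$ (see \cite{HU} and \cite{Procesi}). The first is the Cayley identity: for a $k\times r$ matrix $T$, we have
\begin{equation}\label{eq_Cayley}
\Delta_I(\partial_y)\det(Ty)^{\sigma+1}=\kappa(\sigma)\Delta_I(T)\det(Ty)^{\sigma},\quad\text{where}\quad\kappa(\sigma)=(\sigma+1)\cdots(\sigma+k).
\end{equation}
The second is that the differential operators that transform under $y\mapsto y\gamma$, for $\gamma\in\GL_k$, by the same character as $\Delta_I(\partial_y)^m$ form the space
\begin{equation}\label{eq_FFT}
\sum_{I_1,\ldots,I_m}U(\gl_r)\cdot\Delta_{I_1}(\partial_y)\cdots\Delta_{I_m}(\partial_y).
\end{equation}
This follows by induction on the order, by applying the first fundamental theorem for $\SL_k$ to symbols.

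\begin{proof}[Proof of Corollary~\ref{cor_det}]
We take $\rho(V)=V^{\oplus k}$ and show, more generally, that for $P=\det^d$ we have
\begin{equation}\label{eq_det}
\mu_P(s)=b_P(s)=d^{-kd}\prod_{l=0}^{d-1}\kappa(ds+l).
\end{equation}
The corollary then follows from (\ref{eq_sandwich}), with $d=1$.

By (\ref{eq_Cayley}), $b_P$ divides the product in (\ref{eq_det}). The ideal $\fd$ for $P$ is generated by $\det(\partial)$. Applying $\det(\partial)^m$ to $P^s$, with $m\gg0$, we get an operator $Q(s)$ such that
$$\mu_P(s)\prod_{l=-m}^{-1}\kappa(ds+l)\cdot\det{}^{ds-m}=Q(s)\det{}^{ds+d}.$$
After projecting onto an isotypic component for $\GL_k$, we may assume by (\ref{eq_FFT}) that $Q(s)$ is a left multiple of $\det(\partial)^{m+d}$. The right-hand side is then divisible by $\prod_{l=-m}^{d-1}\kappa(ds+l)$. Hence the product in (\ref{eq_det}) divides $\mu_P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_exp}]
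By \cite[Theorem~2]{BMS}, the smallest root of $b_{\fa^d}(-s)$ is $\lct(\fa^d)=\lct(\fa)/d$. It remains to divide the equality $b_F=b_Pb_{\fa^d}$ by $s+1$.
\end{proof}

\begin{rmk}\label{rmk_Igusa}
Suppose that $X=\A^n$ and that $A$, $\rho$, and $P$ are defined over $\Z_p$. For $x\in\Z_p^n$ outside a set of measure zero, we can write $A(x)=\gamma B$, with $B\colon\Z_p^r\to\Z_p^k$ surjective and $|\det\gamma|_p=\max_I|\Delta_I(x)|_p$. The map $\rho(B)$ is a split surjection, so it takes the Haar measure to the Haar measure. The Igusa zeta functions therefore satisfy
$$Z_p(F;s)=Z_p(P;s)\,Z_p(\fa^d;s)$$
for all $k$ and $d$. For $P(z)=z$, this is \cite[Theorem~1.4]{Mustata}.
\end{rmk}

\section{Examples with exceptional roots}

Fix $1\leq d<j<k$, and put $\lambda=-j/d$ and $r=j+k+1$. Let $X$ be the space of $k\times r$ matrices $T=(u\,|\,v)$, where $u$ has $j$ columns and $v$ has $k+1$ columns. Let $z_0(v),\ldots,z_k(v)$ be the maximal minors of $v$, and put
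$$H=z_0^r+\cdots+z_k^r\quad\text{and}\quad h=H\big(z_0(v),\ldots,z_k(v)\big).$$
Let $A$ be obtained from $T$ by multiplying the first row by $h$, and let $P=\det^d$. Thus
$$\fa=h\cdot\big(\Delta_I(T)\big)_I\quad\text{and}\quad F=h^dG^d,\quad\text{where}\quad G=\det(Ty).$$
We write $\cD_v$ and $\cD_z$ for the Weyl algebras in the variables $v$ and $z$. The point of the construction is that $-j$ is a root of $b_h$ only because of the point $v=0$. We will see that $b_F$ detects this point, while $b_{\fa^d}$ does not.

\begin{lem}\label{lem_h}
With the above notation, the following hold:
\begin{enumerate}
\item[i)] We have $h^{-j}\notin\cD_v\cdot h^{1-j}$.
\item[ii)] The Bernstein-Sato polynomial of $h|_{\{v\neq0\}}$ has no integer roots $\leq-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $h^{-j}=Qh^{1-j}$. We may take $Q$ to be $\SL_k$-invariant. It then induces a differential operator on the polynomial ring $\C[v]^{\SL_k}=\C[z_0,\ldots,z_k]$, and we get $H^{-j}\in\cD_zH^{1-j}$. However, the roots of $b_H$ include all $-m/r$ with $k+1\leq m\leq(k+1)(r-1)$, hence they include $-j$. Bitoun and Schedler \cite{BS} showed that $\cD f^{\alpha}\neq\cD f^{\alpha+1}$ whenever $f$ is a quasi-homogeneous polynomial in at least three variables with an isolated singularity and $b_f(\alpha)=0$. This proves i).

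For ii), fix an integer $m\geq2$. Let $\phi$ be a monomial in $z$, of degree $l$. We show that for every entry of $v$, on the open set where that entry is nonzero we have
\begin{equation}\label{eq_descent}
c(s)\,\phi\big(z(v)\big)h^s\in\cD[s]h^{s+1}\quad\text{for some $c\in\C[s]$ with $c(-m)\neq0$}.
\end{equation}
The case $\phi=1$ gives ii).

Suppose first that $l\geq mr-k$. We have
$$\partial_{z_i}H^{s+1}=r(s+1)z_i^{r-1}H^s\quad\text{and}\quad\sum_i\partial_{z_i}(z_i\phi H^s)=(rs+l+k+1)\phi H^s,$$
and $rs+l+k+1$ is positive at $s=-m$. We use the first identity for $l\gg0$, and the second for descending induction on $l$. This gives $c(s)\phi H^s=Q(s)H^{s+1}$, with $Q\in\cD_z[s]$ and $c(-m)\neq0$. We may take $Q$ homogeneous, of degree $l-r\geq0$. It then lies in the algebra generated by $s$, the $z_i$, and the linear vector fields $z_i\partial_{z_{i'}}$. These vector fields lift to the space of matrices $v$, because $\gl_{k+1}\to\gl(\wedge^k\C^{k+1})$ is an isomorphism. Hence $Q$ lifts too, and (\ref{eq_descent}) follows.

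For $l<mr-k$ we continue by descending induction. By symmetry, we may work on $\{v_{11}\neq0\}$. There we can write
$$v=\gamma\begin{pmatrix}1&a\\0&v'\end{pmatrix},$$
where $\gamma$ is the identity matrix with its first column replaced by that of $v$. This column, the row $a$, and the $(k-1)\times k$ matrix $v'$ form a system of coordinates. Each $z_i(v)/v_{11}$ is a $\C[a]$-linear combination of the maximal minors $\Delta_J(v')$, and each $\Delta_J(v')$ is one of the $\pm z_i(v)/v_{11}$. In particular, as a function of $v'$, the element $\phi h^s$ is semi-invariant of weight $\sigma=rs+l$ for $\GL_{k-1}$. The Capelli identity (see \cite{HU} or \cite[Section~3]{LRWW}) gives
$$\sum_J\Delta_J(\partial_{v'})\big(\Delta_J(v')\phi h^s\big)=(\sigma+2)\cdots(\sigma+k)\,\phi h^s.$$
At $s=-m$ we have $\sigma+k<0$, so (\ref{eq_descent}) in degree $l+1$ implies (\ref{eq_descent}) in degree $l$.
\end{proof}

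\begin{lem}\label{lem_noroot}
We have $b_{\fa^d}(\lambda)\neq0$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop_product}, it is enough to show that $\beta_I(\lambda)\neq0$ for every $I$. Let $Z=T_I$, and let $T'$ consist of the other columns of $T$, so that $w_I=Z^{-1}T'$. Viewing $h$ as a function on $X$, put $h_I(w)=h\big(B(w)\big)$. We have $h\big(ZB(w)\big)=\det(Z)^rh_I(w)$, hence $b_{h_I}$ is the Bernstein-Sato polynomial of $h$ on $\{\det Z\neq0\}$. On this set $v\neq0$, since $u$ has fewer than $k$ columns. By Lemma~\ref{lem_h}ii), $b_{h_I}$ has no integer roots $\leq-2$.

We use on $X\times M$ the coordinates $Z$, $w$, and $t=T'-Zw$. Over $X_I$, the graph of $w_I$ is given by $t=0$, and $w-w_I=-Z^{-1}t$. The transformation rule for delta functions gives
$$e_I^s\delta_{w_I}=\pm\det(Z)^{(r+1)ds+r-k}\cdot h_I(w)^{ds}\cdot\delta(t).$$
Using the Cayley identity in $Z$ and the functional equation of $h_I$, we see that $\beta_I(s)$ divides
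$$\prod_{l=0}^{(r+1)d-1}\kappa\big((r+1)ds+r-k+l\big)\cdot\prod_{l=0}^{d-1}b_{h_I}(ds+l).$$
At $s=\lambda$, each linear factor of the first product is at most $(r+1)(d-j)+r-1<0$. In the second product, $b_{h_I}$ is evaluated at integers that are at most $d-1-j\leq-2$. Hence neither product vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
By Lemma~\ref{lem_noroot}, it suffices to show that $b_F=b_P\cdot b$ for a polynomial $b$ with $b(\lambda)=0$.

In the equation $b_F(s)F^s=Q(s)F^{s+1}$, we may project $Q$ onto an isotypic component for the action $y\mapsto y\gamma$ of $\GL_k$. We may thus assume that $Q$ lies in the tensor product of $\cD(X)[s]$ with the space (\ref{eq_FFT}), for $m=d$. Since $G$ is invariant under $(T,y)\mapsto(T\gamma^{-1},\gamma y)$, for $\gamma\in\GL_r$, every element of $U(\gl_r)$ acts on $G^{ds}$ in the same way as some element of $\cD(X)$. Using (\ref{eq_Cayley}) and (\ref{eq_det}), we obtain
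$$b_F(s)h^{ds}G^{ds}=b_P(s)\sum_iQ_i(s)\big(h^{ds+d}Q'_iG^{ds}\big),$$
with $Q_i\in\cD(X)[s]$ and $Q'_i\in\cD(X)$. Hence $b=b_F/b_P$ is a polynomial, and $G^{ds}$ is killed by the operator
$$R(s)=b(s)-\sum_ih^{-ds}\circ Q_i(s)\circ h^{ds+d}\circ Q'_i\ \in\ \cD\big(\{h\neq0\}\big)[s].$$

Let $I$ consist of $k$ of the columns of $v$. On $X_I=\{h\Delta_I(T)\neq0\}$ we use the coordinates $(Z,w)$ given by $T=ZB(w)$. For $\xi\in\gl_k$, let $\xi_X$ be the vector field on $X$ that generates $T\mapsto\exp(\tau\xi)T$. We claim that $R(s)$ lies in the left ideal of $\cD(X_I)[s]$ generated by the operators $\xi_X-ds\tr(\xi)$.

These operators kill $G^{ds}$, and the $\xi_X$ span the directions of $Z$. Modulo this ideal, $R(s)$ is therefore congruent to an operator $R_0(s)$ that involves only derivatives in $w$ and kills $\det\big(B(w)y\big)^{ds}$. For a positive integer $n$, the products of $dn$ maximal minors of $T$ span an irreducible representation of $\GL_r$. This representation is thus also spanned by the functions $\det(Ty)^{dn}$, as $y$ varies. Setting $T=B(w)$, we see that $R_0(n)$ kills all polynomials in $w$ of degree $\leq dn$. It follows that $R_0(n)=0$ for $n\gg0$. Hence $R_0=0$, which proves the claim.

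Consider now the $\cD(X_I)$-module
$$\C\big[v,1/(h\Delta_I(T))\big]\otimes_{\C}\C[\partial_u]\delta(u),$$
where $\delta(u)$ is killed by the entries of $u$. Since $u$ has $j$ columns, we have
$$\xi_X\delta(u)=-j\tr(\xi)\delta(u)=d\lambda\tr(\xi)\delta(u).$$
The claim gives $R(\lambda)\delta(u)=0$, that is,
$$b(\lambda)\,h^{-j}\otimes\delta(u)=\sum_iQ_i(\lambda)\big(h^{d-j}Q'_i\delta(u)\big).$$
We have $Q'_i\delta(u)\in\C[v]\otimes\C[\partial_u]\delta(u)$ and $d\geq1$, so the right-hand side lies in $\big(\cD_vh^{1-j}\big)\otimes\C[\partial_u]\delta(u)$. By Lemma~\ref{lem_h}i), we conclude that $b(\lambda)=0$.
\end{proof}

\begin{rmk}
The smallest of these examples has $d=1$, $j=2$, and a matrix $A$ of size $3\times6$. For $j=k-1$, they show that the bound $|c_j|\leq k-j$ is attained. We do not know whether it is attained for smaller $j$, or whether $c_j$ can be negative.
\end{rmk}

\end{document}
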